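\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\textup{\alph*)}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hil}{\mathcal H}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\CB}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\FF}{\mathfrak F}
\newcommand{\FS}{\mathfrak S}
\newcommand{\Rl}{\mathbb R}
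\newcommand{\Cl}{\mathbb C}
\newcommand{\Nl}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}

\title[Standardness of the Twisted Fock Vacuum]{Standardness of the Fock Vacuum for General Twisted Araki-Woods Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to the main theorem of Correa da Silva and Lechner, the Fock vacuum separates a twisted Araki-Woods algebra $\CL_T(H)$ with compatible twist $T$ exactly when $T$ is braided and crossing symmetric. It is shown here that the necessity part of this statement is false. In every dimension and for every standard subspace $H$, the vacuum is separating for all twists that are small in a weighted partial trace norm.

The statement is replaced by two theorems, neither of which assumes compatibility. For arbitrary $T$ and $H$, the vacuum is separating with a modular group preserving the one-particle space if and only if $T$ is braided and crossing symmetric with respect to a standard subspace $K\supset H$ generating the same algebra. For a class of pairs $(T,H)$ containing those of integrable quantum field theory and all infinite amplifications, the separating property alone is equivalent to these conditions. In both theorems the modular data are determined.
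\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many von Neumann algebras of quantum physics and free probability are generated by sums of creation and annihilation operators. The twisted Fock spaces $\CF_T(\Hil)$ of Bo\.zejko and Speicher \cite{BS} and J\o rgensen, Schmitt, and Werner \cite{JSW} provide a common framework for them. Given a twist $T$ on $\Hil\ot\Hil$ and a standard subspace $H\subset\Hil$, Correa da Silva and Lechner \cite{CL} defined the twisted Araki-Woods algebra $\CL_T(H)$ as the algebra generated by the fields $\phi(h)$, $h\in H$, on $\CF_T(\Hil)$. The CCR and CAR algebras, the free group factors, and the free and $q$-deformed Araki-Woods factors all arise in this way.

Modular theory applies to $\CL_T(H)$ and the Fock vacuum $\Om$ as soon as $\Om$ is separating. The main result of \cite{CL} addresses this point for {\em compatible} twists, i.e.\ those commuting with $\Delta_H^{it}\ot\Delta_H^{it}$. It asserts the equivalence
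\begin{align}\label{eq:CL}
\Om\text{ separates }\CL_T(H)\iff T\text{ is braided and crossing symmetric w.r.t. }H
\end{align}
\cite[Thm.~3.12, Thm.~3.22, Cor.~3.23]{CL}. Later work has treated factoriality in finite dimensions \cite{Yang}, the crossing map \cite{CGL}, set-theoretic twists \cite{Lechner}, and operator-valued versions \cite{KW}. The first three of these articles quote \eqref{eq:CL}, and we know of no version of it without compatibility.

In this article we remove the compatibility assumption. Doing so requires a correction first, because the implication ``$\Rightarrow$'' in \eqref{eq:CL} fails already for $H=\Rl^2\subset\Cl^2$, where every twist is compatible. The implication ``$\Leftarrow$'' and the formulas of \cite{CL} for the modular data of braided crossing symmetric twists are correct, and are recovered below.

\medskip

Section~\ref{sec:setup} fixes the setting and reduces the separating property to a condition on one-particle vectors.

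In Section~\ref{sec:small} we give an explicit counterexample to \eqref{eq:CL} and locate the gap in its proof. We then show that the phenomenon is general: $\Om$ is separating whenever $T$ satisfies a norm bound, with no algebraic condition at all (Theorem~\ref{thm:small}). For $\Delta_H=1$ the bound is
\[
2\|T\|+6\|\Tr_1(T^2)\|^{1/2}<1,
\]
where $\Tr_1$ is the partial trace. For multiples of the identity it has the correct order in $\dim\Hil$. In large finite dimension, the twists with separating vacuum and those without both have interior points, so no system of polynomial equations distinguishes them (Corollary~\ref{cor:noequations}).

The closest earlier work on these questions is Ricard's study of $t$-Gaussian algebras \cite{Ricard}. For this one-parameter family of interacting Fock spaces he showed that the vacuum is faithful, although not tracial, precisely in a window of size about $(\dim\Hil)^{-1/2}$ around the free case. Our Propositions~\ref{prop:counter} and~\ref{prop:nonsep} adapt ideas from his paper. Theorem~\ref{thm:small} requires a different method, since a general twist has no conditionally free structure.

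Section~\ref{sec:modular} identifies what the Yang-Baxter equation and crossing symmetry do characterize. For an arbitrary pair $(T,H)$, the vacuum is separating {\em and the modular group preserves $\Hil$} if and only if $T$ is braided and crossing symmetric w.r.t.\ a standard subspace $K\supset H$ with $\CL_T(K)=\CL_T(H)$ (Theorem~\ref{thm:modular}). Compatibility with $K$ is then a conclusion.

In Section~\ref{sec:dispersive} we show that the additional condition on the modular group is automatic if $H$ has endomorphisms that pass through $T$ and tend weakly to zero. For such pairs, $\Om$ is separating if and only if $T$ is braided and an explicit hull of $H$ is separating (Theorem~\ref{thm:dispersive}). This proves \eqref{eq:CL} for the twists of integrable quantum field theory and extends it to incompatible ones. It also shows that the hull version of \eqref{eq:CL} holds for every pair after infinite amplification. We do not obtain a criterion that decides the separating property for all pairs $(T,H)$.

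\section{Twisted field algebras and crossing symmetry}\label{sec:setup}

\subsection{Twists and field operators}

Let $\Hil\neq\{0\}$ be a complex Hilbert space, with scalar product linear in the second entry, and let $T=T^*\in\CB(\Hil\ot\Hil)$ with $\|T\|\leq1$. We write $T_j$ for $T$ acting on the tensor factors $j,j+1$, and $F$ for the tensor flip. On $\Hil^{\ot n}$, where $\Hil^{\ot0}=\Cl\Om$, put
\[
R_0:=0,\quad R_n:=\sum_{j=0}^{n-1}T_1\cdots T_j,\qquad P_0:=1,\quad P_{n+1}:=(1\ot P_n)R_{n+1}.
\]
One calls $T$ a {\em twist} if $P_n\geq0$ for all $n$. This is the case if $\|T\|<\frac12$ \cite[Thm.~2.3.2]{JSW}, and also if $T$ is {\em braided}, $T_1T_2T_1=T_2T_1T_2$ \cite[Thm.~2.2]{BS}.

For a twist, the identity $P_{n+1}^2=(1\ot P_n)R_{n+1}R_{n+1}^*(1\ot P_n)$ and operator monotonicity of the square root give $P_{n+1}\leq(n+1)(1\ot P_n)$. If $\|T\|\leq q<\frac12$, then $\|R_{n+1}-1\|\leq q/(1-q)$, and they also give
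\begin{align}\label{eq:Pbounds}
\frac{1-2q}{1-q}\,(1\ot P_n)\leq P_{n+1}\leq\frac1{1-q}\,(1\ot P_n).
\end{align}

Let $\FF$ be the algebraic direct sum of the Hilbert spaces $\Hil^{\ot n}$, $n\geq0$. The twisted Fock space $\CF_T(\Hil)$ is its separated completion for $\ip\Psi\Phi_T:=\sum_n\ip{\Psi_n}{P_n\Phi_n}$. We write $[\Psi]$ for the class of $\Psi\in\FF$ and $\D:=[\FF]$, and regard $\Cl\Om\oplus\Hil$ as a subspace of $\CF_T(\Hil)$. The symbols $\star$ and $*$ denote adjoints for the twisted and the untwisted scalar product, respectively.

With $\ell(\xi)\Psi:=\xi\ot\Psi$, $r(\xi)\Psi:=\Psi\ot\xi$, and $R:=\bigoplus_nR_n$, the operators
\[
a^\star(\xi):=\ell(\xi),\qquad a(\xi):=\ell(\xi)^*R,\qquad \phi(\xi):=a^\star(\xi)+a(\xi),\qquad\xi\in\Hil,
\]
descend from $\FF$ to $\D$, where $a(\xi)$ and $a^\star(\xi)$ are formal adjoints. We use the same symbols on both spaces. On vectors with at most $n$ particles, $\phi(\xi)$ has twisted norm at most $2\sqrt{n+1}\|\xi\|$. Hence $\D$ consists of entire analytic vectors for $\phi(\xi)$, which is essentially selfadjoint on $\D$.

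For a closed real subspace $H\subset\Hil$ set
\[
\CL_T(H):=\{e^{i\phi(h)}:h\in H\}''.
\]
Let $\CP(H)$ be the unital $\star$-algebra of polynomials in the $\phi(h)$, $h\in H$, and let $\CP_n(H)$ consist of those of degree at most $n$. The top component of $\phi(h_1)\cdots\phi(h_n)\Om$ is $h_1\ot\ldots\ot h_n$. If $H+iH$ is dense, it follows by induction that $\CP_n(H)\Om$ is dense in the space $\CF_{\leq n}$ of vectors with at most $n$ particles. For these facts see \cite[Sect.~2]{CL}.

The next lemma takes care of unbounded fields.

\begin{lemma}\label{lem:weyl}
Let $H$ be a closed real subspace and $\M=\CL_T(H)$.
\begin{enumerate}
\item For $p\in\CP(H)$ there are $x_j\in\M$ with $x_j\Psi\to p\Psi$ and $x_j^\star\Psi\to p^\star\Psi$ for all $\Psi\in\D$.
\item Let $\eta\in\Hil$ and $\zeta\in\CF_T(\Hil)$. The identity
\begin{align}\label{eq:criterion}
\ip\Om{x\eta}_T=\ip\zeta{x\Om}_T
\end{align}
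holds for all $x\in\M$ if and only if it holds for all $x\in\CP(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\Psi\in\D$, the vector $e^{is_1\phi(h_1)}\cdots e^{is_m\phi(h_m)}\Psi$ is the sum of its power series in $s_1,\ldots,s_m$, because this series has a majorant of the form $\sum_kc^k\sqrt{(n+k)!}/k!$. For a) and a monomial $p=\phi(h_1)\cdots\phi(h_m)$, take the product of the operators $(e^{is\phi(h_k)}-1)/(is)$ and let $s\to0$. This also gives one direction of b). For the other, sum the series and use that the products of exponentials span a weakly dense $\star$-subalgebra of $\M$.
\end{proof}

From now on $H$ is a {\em standard} subspace: $H+iH$ is dense (cyclicity) and $H\cap iH=\{0\}$ (separation). Then $\Om$ is cyclic for $\CL_T(H)$.

\begin{lemma}\label{lem:criterion}
Suppose that for each $\eta$ in a total subset of $\Hil$ there is a vector $\zeta\in\CF_T(\Hil)$ such that \eqref{eq:criterion} holds on $\CP(H)$. Then $\Om$ separates $\M=\CL_T(H)$.
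\end{lemma}
\begin{proof}
Let $x\in\M$ vanish on $\CF_{\leq n}$, and let $p\in\CP_n(H)$. By both parts of Lemma~\ref{lem:weyl}, $\ip\Om{zxp\eta}_T=\ip\zeta{zxp\Om}_T=0$ for all $z\in\M$. Hence $xp\eta=0$. For $p=\phi(h_1)\cdots\phi(h_n)$ this means $x[h_1\ot\ldots\ot h_n\ot\eta]=0$, so $x$ vanishes on $\CF_{\leq n+1}$. By induction, $x\Om=0$ implies $x=0$.
\end{proof}

\subsection{Standard subspaces and their hulls}

We write $S_H=J_H\Delta_H^{1/2}$ for the Tomita operator $h_1+ih_2\mapsto h_1-ih_2$ of $H$, and $H'=J_HH$ for the symplectic complement; see \cite{Longo}. A twist is {\em compatible} with $H$ if it commutes with all $\Delta_H^{it}\ot\Delta_H^{it}$.

For a positive nonsingular operator $\Delta$, every dense $\Delta^{it}$-invariant subspace of $\dom\Delta^{1/2}$ is a core for $\Delta^{1/2}$. This has the following well-known consequence for a closed real subspace $L$ that is invariant under all $\Delta_H^{it}$:
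\begin{align}\label{eq:tak}
L\subset H\text{ cyclic}\ \Rightarrow\ L=H,\qquad\quad L\supset H\text{ separating}\ \Rightarrow\ L=H.
\end{align}
The second implication is the first one applied to $L'\subset H'$.

If $\Om$ separates $\M=\CL_T(H)$, then $H_\M:=\overline{\M_{\rm sa}\Om}$ is a standard subspace of $\CF_T(\Hil)$, and we denote its Tomita operator by $S=J\Delta^{1/2}$. By Lemma~\ref{lem:weyl}~a),
\begin{align}\label{eq:Sp}
Sp\Om=p^\star\Om,\qquad p\in\CP(H),
\end{align}
and in particular $H\subset H_\M$. A vector $\eta\in\Hil$ lies in $H_\M'$ exactly if \eqref{eq:criterion} holds with $\zeta=\eta$.

Following \cite[Def.~3.3]{CL}, $T$ is {\em crossing symmetric} w.r.t.\ $H$ if for all $\psi_1,\ldots,\psi_4\in\Hil$ the function
\[
f(t)=\ip{\psi_2\ot\psi_1}{(\Delta_H^{it}\ot1)T(1\ot\Delta_H^{-it})(\psi_3\ot\psi_4)}
\]
has a bounded continuous extension to $\Rl+i[0,\frac12]$, analytic in the interior, with
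\[
f(t+\tfrac i2)=\ip{\psi_1\ot J_H\psi_4}{(1\ot\Delta_H^{it})T(\Delta_H^{-it}\ot1)(J_H\psi_2\ot\psi_3)}.
\]
We use the reformulation in terms of endomorphisms from \cite[Thm.~4.1]{CGL} (see also \cite[Rem.~3.9]{CL} and \cite[Sect.~2]{Yang}), and include its short proof. For $\Psi,\Phi\in\Hil^{\ot n}$ define $V_{\Psi,\Phi}\in\CB(\Hil)$ by
\[
V_{\Psi,\Phi}\,\xi:=\ell(\Phi)^*T_n\cdots T_1(\xi\ot\Psi),
\]
where $\ell(\Phi)$ is left tensor multiplication by $\Phi$.

\begin{lemma}\label{lem:crossing}
$T$ is crossing symmetric w.r.t.\ $H$ if and only if $V_{\psi,\psi}H\subset H$ for all $\psi\in\Hil$. In this case
\begin{align}\label{eq:SV}
V_{\Phi,\Psi}S_H\subset S_HV_{\Psi,\Phi},\qquad\Psi,\Phi\in\Hil^{\ot n},\ n\in\Nl.
\end{align}
\end{lemma}
\begin{proof}
By polarization we may take $\psi_1=\psi_3=\psi$. With $V=V_{\psi,\psi}$ we then have $f(t)=\ip{V\Delta_H^{-it}\psi_2}{\Delta_H^{-it}\psi_4}$. If $\psi_2,\psi_4$ have compact spectral support for $\log\Delta_H$, this function is entire and bounded on the strip, and the boundary condition reads
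\[
\ip{VS_H\xi}{S_H^*\eta}=\ip\eta{V\xi},\qquad\xi=\Delta_H^{-it}J_H\psi_2,\quad\eta=\Delta_H^{-it}J_H\psi_4.
\]
These vectors run through cores for $S_H$ and $S_H^*$. So the condition is equivalent to $VS_H\subset S_HV$, that is, to $VH\subset H$. The three lines theorem extends the crossing property to arbitrary $\psi_2,\psi_4$.

Polarization yields \eqref{eq:SV} for $n=1$. For elementary tensors one has $V_{\Psi,\Phi}=V_{\psi_n,\varphi_n}\cdots V_{\psi_1,\varphi_1}$. The general case follows because $\|V_{\Psi,\Phi}\|\leq\|\Psi\|\|\Phi\|$ and $S_H$ is closed.
\end{proof}

\begin{definition}
The {\em hull} $\widehat H$ of $H$ is the smallest closed real subspace that contains $H$ and is invariant under all $V_{\psi,\psi}$, $\psi\in\Hil$.
\end{definition}

\begin{lemma}\label{lem:hull}
$T$ is crossing symmetric w.r.t.\ some standard subspace containing $H$ if and only if $\widehat H$ is separating. If this holds, and $T$ is compatible with $H$ or $\Delta_H$ is bounded, then $\widehat H=H$.
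\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:crossing}. For compatible $T$, conjugation by $\Delta_H^{it}$ permutes the operators $V_{\psi,\psi}$. Thus $\Delta_H^{it}\widehat H=\widehat H$, and \eqref{eq:tak} applies. For bounded $\Delta_H$ we have $H+iH=\Hil$, so $H$ has no proper separating extension.
\end{proof}

\section{Standard vectors without braiding or crossing symmetry}\label{sec:small}

\subsection{A two-dimensional counterexample}

We begin with an example that can be computed by hand. It is a conditionally free product in the sense of \cite{BLS}, and we compare it with a free product as in \cite[Sect.~4]{Ricard}.

\begin{proposition}\label{prop:counter}
Let $H=\Rl^2\subset\Cl^2$, let $\pi_j$ be the projection onto $\Cl e_j$, and let $T=q\,\pi_1\ot\pi_2$ with $0<|q|<1$. Then $T$ is a compatible twist which is not crossing symmetric, and $\Om$ separates $\CL_T(H)$.
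\end{proposition}
\begin{proof}
Since $T_1T_2=0$, the operator $T$ is braided, hence a twist, and $R_n=1+T_1$ for $n\geq2$. It is compatible because $\Delta_H=1$. For $\psi=e_1+ie_2$ we find $V_{\psi,\psi}e_1=iqe_2\notin H$, so crossing symmetry fails.

Words $w$ in the letters $1,2$ label an orthogonal basis of $\CF_T(\Hil)$, and $\|w\|_T^2$ contains one factor $1+q$ for each occurrence of $12$ in $w$. Put $X_j:=\phi(e_j)$. If $w$ does not begin with $j$, then $X_j$ acts on the normalized words $j^kw$, $k\geq0$, as a Jacobi matrix with zero diagonal. Its off-diagonal entries are $\sqrt{1+q},1,1,\ldots$ if $j=1$ and $w$ begins with $2$, and $1,1,1,\ldots$ in all other cases.

The spectral measure of the second matrix is the semicircle law $\nu$ on $[-2,2]$. The spectral measure $\mu$ of the first one has Cauchy transform $g/(1-qg^2)$ at $z=g+g^{-1}$, $0<|g|<1$. There is no pole with $|g|\leq1$, so $\mu$ is absolutely continuous and supported in $[-2,2]$. Stieltjes inversion gives
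\[
d\nu=f\,d\mu,\qquad f(x)=1+q-\frac{qx^2}{1+q},
\]
and $f$ is strictly positive on $[-2,2]$.

Let $(\N,\tau)$ be the tracial free product $L^\infty(\mu)*L^\infty(\nu)$, with generators $x_1,x_2$. We claim that for all noncommutative polynomials $p$,
\begin{align}\label{eq:density}
\ip\Om{p(X_1,X_2)\Om}_T=\tau\big(f(x_1)\,p(x_1,x_2)\big).
\end{align}
If $p$ involves only the first variable, both sides equal $\int p\,d\nu$. It remains to consider alternating products of $\mu$-centered polynomials in the first variable and $\nu$-centered polynomials in the second, with at least one factor of the latter kind. For these the right side vanishes by freeness.

Let $\mathcal V_j$ be the span of the words beginning with $j$. A $\nu$-centered polynomial in $X_2$ maps $\Cl\Om+\mathcal V_1$ into $\mathcal V_2$. A $\mu$-centered polynomial in $X_1$ maps $\mathcal V_2$ into $\mathcal V_1$, and $\Om$ into $\Cl\Om+\mathcal V_1$. So the left side vanishes as well.

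By \eqref{eq:density}, $p(X_1,X_2)\Om\mapsto p(x_1,x_2)f(x_1)^{1/2}$ extends to a unitary onto $L^2(\N,\tau)$. It carries $\CL_T(H)$ to $\N$, and $\Om$ to the invertible element $f(x_1)^{1/2}$, which is a separating vector.
\end{proof}

\begin{remark}
The proof of ``$\Rightarrow$'' in \eqref{eq:CL} rests on \cite[Lemma~3.2]{CL}, which states that $\Delta$ restricts to $\Delta_H$ on $\Hil$. The argument given there shows that the quadratic forms of $\Delta$ and $\Delta_H$ agree on $H+iH$. This determines the compression of $\Delta$ to $\Hil$, but does not show that $\Hil$ is invariant. In the example above,
\[
\ip\Om{X_2X_1^2X_2\Om}_T=1+q\neq1=\ip\Om{X_1^2X_2^2\Om}_T.
\]
Hence $X_2$ is not in the centralizer of the vacuum, and $e_2$ is not fixed by the modular group, although $\Delta_H=1$.
\end{remark}

\subsection{Standardness for small twists}

For a selfadjoint $A\in\CB(\Hil\ot\Hil)$ and an orthonormal basis $(e_i)$ of $\Hil$, set
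\[
\kappa(A):=\sup_{\|v\|=1}\Big(\sum_i\|A(e_i\ot v)\|^2\Big)^{1/2}\in[0,\infty].
\]
When finite, this is $\|\Tr_1(A^2)\|^{1/2}$, where $\Tr_1$ is the trace over the first tensor factor. We also fix the injective positive contraction
\[
B:=\min(1,\Delta_H^{1/2}).
\]

\begin{theorem}\label{thm:small}
Let $H\subset\Hil$ be any standard subspace, and let $A\in\CB(\Hil\ot\Hil)$ be selfadjoint with
\[
2\|A\|+6\kappa(A)<1.
\]
Then $T:=(B\ot B)A(B\ot B)$ is a twist, and $\Om$ is cyclic and separating for $\CL_T(H)$. In particular, if $\dim\Hil<\infty$, this conclusion holds for all selfadjoint $T$ in a neighbourhood of $0$.
\end{theorem}

For the proof we construct a substitute for the right fields of \cite{CL}. It is an operator on $\FF$ that commutes with the left fields, but it may annihilate arbitrarily many particles. As in the construction of dual systems by Miyagawa and Speicher \cite{MS}, only the vacuum component of this operator has to be bounded in the twisted norm.

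Put $q:=\|A\|$ and $\rho:=(1-q)^{-1}$, and fix $\kappa>0$ with $\kappa\geq\kappa(A)$ and $2q+6\kappa<1$. Since $\|T\|\leq q<\frac12$, the operator $T$ is a twist. For $m,n\geq0$, let $\FS_{m,n}$ be the Banach space of operators
\[
C=B^{\ot m}c,\qquad c:\Hil^{\ot n}\to\Hil^{\ot m}\text{ Hilbert-Schmidt},\qquad|C|:=\|c\|_2.
\]
Clearly $\|C\|\leq|C|$, and $|CZ|\leq|C|\|Z\|$ for $Z\in\CB(\Hil^{\ot n})$.

\begin{lemma}\label{lem:estimates}
Let $C\in\FS_{m,n}$.
\begin{enumerate}
\item $R_mC\in\FS_{m,n}$ and $|R_mC|\leq\rho|C|$.
\item The operators $T_1(1\ot C)$ (for $m\geq1$) and $(1\ot C)T_1$ (for $n\geq1$) lie in $\FS_{m+1,n+1}$, with norm at most $\kappa|C|$.
\item For $m\geq1$ there is a linear contraction $C\mapsto C^\flat$ from $\FS_{m,n}$ to $\FS_{m-1,n+1}$ such that $C^\flat\ell(h)=\ell(h)^*C$ for all $h\in H$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) From $T(B\ot B)=(B\ot B)A(B^2\ot B^2)$ we get $|T_jC|\leq q|C|$. Now sum the geometric series.

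b) Write $w\in\Hil^{\ot m}$ as $\sum_sv_s\ot g_s$ with orthonormal $g_s\in\Hil^{\ot(m-1)}$. Then
\[
\sum_i\|A_1(e_i\ot w)\|^2=\sum_{s,i}\|A(e_i\ot v_s)\|^2\leq\kappa^2\|w\|^2.
\]
Thus $\|A_1(1\ot c)\|_2\leq\kappa\|c\|_2$ for $m\geq1$. Taking adjoints gives $\|(1\ot c)A_1\|_2\leq\kappa\|c\|_2$ for $n\geq1$. The claim follows from
\begin{align*}
T_1(1\ot C)&=B^{\ot(m+1)}A_1\big(1\ot(B^2\ot1)c\big)(B\ot1),\\
(1\ot C)T_1&=B^{\ot(m+1)}\big(1\ot c(B\ot1)\big)A_1(B\ot B\ot1).
\end{align*}

c) The antilinear operator $Y:=S_H^*B=J_H\min(1,\Delta_H^{-1/2})$ is a contraction, and $\ip h{Bv}=\ip{Yv}h$ for $h\in H$. For $c=|v\ot w\rangle\langle g|$ with $v\in\Hil$, put $c^\flat:=|w\rangle\langle Yv\ot g|$. Identify the Hilbert-Schmidt operators with $\Hil^{\ot m}\ot\overline\Hil{}^{\ot n}$. Then $c\mapsto c^\flat$ applies the linear contraction $v\mapsto\overline{Yv}$ to one tensor factor and reorders the factors, so it extends to a linear contraction. The operator $C^\flat:=B^{\ot(m-1)}c^\flat$ has the required property.
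\end{proof}

We regard $C\in\FS_{m,n}$ as an operator on $\FF$ that vanishes on all summands other than $\Hil^{\ot n}$. Its {\em right amplification} $\widetilde C$ equals $1^{\ot k}\ot C$ on $\Hil^{\ot(k+n)}$, $k\geq0$, and vanishes on vectors with fewer than $n$ particles. We also define
\[
G_0(C):=R_mC,\qquad G_k(C):=R_{k+m}(1^{\ot k}\ot C)-(1^{\ot k}\ot C)R_{k+n},\quad k\geq1.
\]

\begin{lemma}\label{lem:commutator}
For $C\in\FS_{m,n}$ and $k\geq1$ we have $G_k(C)\in\FS_{m+k,n+k}$ and $|G_k(C)|\leq2\rho\kappa^k|C|$. Moreover,
\begin{align}\label{eq:commutator}
[\widetilde C,\phi(h)]=\Big(C-\sum_{k\geq0}G_k(C)^\flat\Big)\ell(h),\qquad h\in H,
\end{align}
as operators on $\FF$. The term $k=0$ is omitted if $m=0$.
\end{lemma}
\begin{proof}
We have $R_{k+m}=R_k\ot1+T_1\cdots T_k(1^{\ot k}\ot R_m)$, where the last term is absent for $m=0$, and likewise for $R_{k+n}$. The two contributions of $R_k\ot1$ to $G_k(C)$ cancel. This leaves
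\begin{align*}
G_k(C)={}&T_1\cdots T_k(1^{\ot k}\ot R_mC)\\
&-T_1\cdots T_{k-1}\big(1^{\ot(k-1)}\ot(1\ot C)T_1\big)(1^{\ot k}\ot R_n),
\end{align*}
where the first term is absent for $m=0$ and the second for $n=0$. The map $D\mapsto T_1\cdots T_j(1^{\ot j}\ot D)$ is the $j$-th iterate of $D\mapsto T_1(1\ot D)$. By Lemma~\ref{lem:estimates}, each of the two terms therefore has norm at most $\rho\kappa^k|C|$.

By the definition of $\widetilde C$ we have $[\widetilde C,\ell(h)]=C\ell(h)$. The commutator $[\ell(h)^*R,\widetilde C]$ vanishes on vectors with fewer than $n$ particles. On $\Hil^{\ot(k+n)}$ it equals $\ell(h)^*G_k(C)$, which is $G_k(C)^\flat\ell(h)$ by Lemma~\ref{lem:estimates}~c). Subtracting gives \eqref{eq:commutator}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Set
\[
\beta:=\Big(\frac{1-q}{1-2q}\Big)^{1/2},\qquad\alpha:=\frac1{2\kappa\beta}.
\]
Let $\FS$ be the Banach space of families $C=(C_{m,n})_{m\leq n+1}$, $C_{m,n}\in\FS_{m,n}$, with
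\[
\|C\|_\FS:=\sum_{m,n}\alpha^m\beta^n|C_{m,n}|<\infty.
\]
Put $\Lambda C:=\sum_{m,n,k}G_k(C_{m,n})^\flat$. The summand with indices $m,n,k$ lies in $\FS_{m+k-1,n+k+1}$. Hence the two lemmas show that $\Lambda$ is a bounded operator on $\FS$, with
\[
\|\Lambda\|\leq\frac\beta\alpha\,\rho\Big(1+2\sum_{k\geq1}(\alpha\beta\kappa)^k\Big)=6\kappa\beta^2\rho=\frac{6\kappa}{1-2q}<1.
\]
For $C\in\FS$ let $\widetilde C:=\sum_{m,n}\widetilde C_{m,n}$. Since $m\leq n+1$, this sum is finite on each $\Hil^{\ot N}$, and so are the corresponding sums of both sides of \eqref{eq:commutator}. We obtain $[\widetilde C,\phi(h)]=(C-\Lambda C)\ell(h)$.

Now let $\eta$ lie in the dense subspace $B\Hil$. Regard it as the element $\Om\mapsto\eta$ of $\FS_{1,0}$, and put
\[
C:=(1-\Lambda)^{-1}\eta.
\]
Then $C-\Lambda C$ vanishes on the range of $\ell(h)$, so $\widetilde C$ commutes with all $\phi(h)$, $h\in H$, on $\FF$. Also $\widetilde C\Om=\eta$, because $\Lambda C$ has no component with $n=0$. Hence $p\eta=\widetilde Cp\Om$ in $\FF$ for every polynomial $p$ in the fields.

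By \eqref{eq:Pbounds} we have $P_n\geq\beta^{-2n}$. Taking vacuum components therefore gives
\[
|\ip\Om{p\eta}_T|\leq\sum_n|C_{0,n}|\,\|(p\Om)_n\|\leq\sum_n\beta^n|C_{0,n}|\,\|(p\Om)_n\|_T\leq\|C\|_\FS\|p\Om\|_T.
\]
The Riesz lemma provides $\zeta$ satisfying \eqref{eq:criterion}, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{example}\label{ex:finite}{\bf (Neither condition is necessary)}\\
Let $H=\Rl^d\subset\Cl^d$, $d\geq2$. Then $B=1$ and $\kappa(T)\leq\sqrt d\,\|T\|$, so $\Om$ is separating whenever $\|T\|<(2+6\sqrt d)^{-1}$. For small $q\neq0$ this covers $T=q1$, which is braided but not crossing symmetric.

It also covers $T=q(1+W)$, where $W=\sum_{i,j}|e_i\ot e_i\rangle\langle e_j\ot e_j|$. This twist is crossing symmetric, since $V_{\psi,\psi}h=2q\operatorname{Re}(\ip\psi h\psi)$ for $h\in H$. It is not braided: the relations $W^2=dW$, $W_1W_2W_1=W_1$, and $W_2W_1W_2=W_2$ give
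\[
T_1T_2T_1-T_2T_1T_2=q^3(d+2)(W_1-W_2)\neq0.
\]
\end{example}

\begin{example}{\bf (Continuous modular spectrum)}\\
On $\Hil=L^2(\Rl,dp)$ let $\Delta_H$ be multiplication by $e^p$, and let $(J_H\xi)(p)=\overline{\xi(-p)}$. Consider the isometry $(U\xi)(p_1,p_2)=1_{[0,1]}(p_1)\xi(p_1+p_2)$. The operator $\xi\mapsto U^*(\xi\ot v)$ has integral kernel $1_{[0,1]}(p)v(s-p)$, so $\kappa(UU^*)=1$. Thus Theorem~\ref{thm:small} applies to $A=qUU^*$ for $0<|q|<\frac18$, and the resulting twist $T$ is compatible with $H$.

If $T$ were crossing symmetric, it would commute with $F(J_H\ot J_H)$ by \cite[Lemma~3.4]{CL}. All functions in its range would then be supported in $[0,1]\times[-1,0]$. This is false, because the closure of the range contains $(B\ot B)U\Hil$. So \eqref{eq:CL} also fails for a modular operator with purely absolutely continuous spectrum.
\end{example}

A bound on the operator norm alone cannot replace the hypothesis of Theorem~\ref{thm:small}. To see this we follow Ricard \cite[Sect.~3.3]{Ricard} and look for an isolated eigenvalue of the sum of the squares of the fields.

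\begin{proposition}\label{prop:nonsep}
Let $H=\Rl^d\subset\Cl^d$, and let $T$ be selfadjoint with $\|T\|\leq\frac13$ and $\Tr_1T\geq\gamma1$ for some $\gamma>6\sqrt d$. Then $\Om$ does not separate $\CL_T(H)$.
\end{proposition}
\begin{proof}
Write $a_i=a(e_i)$, $b=\sum_ia_i^2$, and $t=\Tr_1T$. From $R_{n+1}=1+T_1(1\ot R_n)$ we obtain
\[
Z:=\sum_i\phi(e_i)^2=d+b+b^\star+\sum_{k,l}(1+t)_{kl}\,a_k^\star a_l.
\]
By \eqref{eq:Pbounds}, $\|b^\star\|_T\leq\frac32\sqrt d$. The selfadjoint operator $\sum_ka_k^\star a_k$ acts as $R_n$ on the $n$-particle space, where for $n\geq1$ its spectrum lies in $[\frac12,\frac32]$. Hence
\[
\ip\Psi{Z\Psi}_T\geq\lambda\|\Psi\|_T^2\quad\text{for }\Psi\perp\Om,\qquad\lambda:=d+\tfrac\gamma2-3\sqrt d>d=\ip\Om{Z\Om}_T.
\]
So the spectral projection of $Z$ for $(-\infty,\lambda)$ has rank one. It belongs to $\CL_T(H)$; let $v$ span its range. As $Z$ preserves the parity of the particle number, $v$ is even or odd.

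Since $\gamma\leq d/3$, we have $d>324$ and $Z\geq d-3\sqrt d>0$. Thus $w:=\phi(e_i)v\neq0$ for some $i$, and the projection onto $\Cl w$ lies in $\CL_T(H)$ as well. One of $v,w$ is odd, and its projection annihilates $\Om$.
\end{proof}

\begin{corollary}\label{cor:noequations}
Let $H=\Rl^d\subset\Cl^d$ with $d>324$.
\begin{enumerate}
\item For $T=q1$ with $0<q<\frac13$, the vacuum is separating if $q\sqrt d\leq\frac18$, and it is not separating if $q\sqrt d>6$.
\item In the ball $\{T=T^*:\|T\|<\frac13\}$, the set of twists with separating vacuum and its complement both have nonempty interior. In particular, this set is not the common zero set of any family of real analytic functions.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Example~\ref{ex:finite} with Proposition~\ref{prop:nonsep}, using $\Tr_1(q1)=qd$. Both sufficient conditions are open, and the ball is connected.
\end{proof}

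\section{Modular structure for general twists}\label{sec:modular}

Throughout this section, $T$ is an arbitrary twist and $H$ an arbitrary standard subspace.

\subsection{One-particle vectors and the commutant}

The starting point is the commutator computed in \cite[Lemma~3.20]{CL}. Since $R_{n+1}=R_n\ot1+T_1\cdots T_n$, we have on $\Hil^{\ot n}\subset\FF$
\[
[\phi(h),r(\eta)]=Q_n(h,\eta):=\ell(h)^*T_1\cdots T_n\,r(\eta),\qquad n\geq0.
\]
We only use $r(\eta)$ on $\FF$, so it need not descend to $\CF_T(\Hil)$.

\begin{lemma}\label{lem:local}
A vector $\eta\in\Hil$ satisfies $\ip\Om{p\eta}_T=\ip\eta{p\Om}_T$ for all $p\in\CP(H)$ if and only if $P_nQ_n(h,\eta)$ is selfadjoint on $\Hil^{\ot n}$ for all $n\geq0$ and $h\in H$.
\end{lemma}
\begin{proof}
For $p=\phi(h_1)\cdots\phi(h_N)$ define vectors in $\FF$ by
\[
\Psi^j:=\phi(h_{j-1})\cdots\phi(h_1)\Om,\qquad\Phi^j:=\phi(h_{j+1})\cdots\phi(h_N)\Om.
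\]
As $r(\eta)p\Om$ has no vacuum component, the Leibniz rule gives
\[
\ip\Om{p\eta}_T=\ip\Om{[p,r(\eta)]\Om}_T=\sum_{j,n}\ip{\Psi^j_n}{P_nQ_n(h_j,\eta)\Phi^j_n}.
\]
Apply the same formula to $p^\star$ and take complex conjugates. With $D_n(h):=P_nQ_n(h,\eta)-Q_n(h,\eta)^*P_n$, we find
\[
\ip\Om{p\eta}_T-\ip\eta{p\Om}_T=\sum_{j=1}^N\ \sum_{n\leq\min(j-1,N-j)}\ip{\Psi^j_n}{D_n(h_j)\Phi^j_n}.
\]
This proves sufficiency. For necessity, assume inductively that $D_k(h)=0$ for all $k<n$ and $h\in H$, and take $N=2n+1$. The only remaining term is
\[
\ip{h_n\ot\ldots\ot h_1}{D_n(h_{n+1})\,h_{n+2}\ot\ldots\ot h_{2n+1}}.
\]
It must vanish, and these tensors are total. So $D_n(h)=0$ for all $h\in H$.
\end{proof}

\begin{lemma}\label{lem:ybe}
Let $K$ be a standard subspace. Then $T$ is braided and crossing symmetric w.r.t.\ $K$ if and only if $P_nQ_n(k,\eta)$ is selfadjoint for all $n\geq0$, $k\in K$, and $\eta\in K'$.
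\end{lemma}
\begin{proof}
The number $Q_0(k,\eta)=\ip k\eta$ is real, and for $n\geq1$ we have
\[
\ip\Psi{Q_n(k,\eta)\Psi}=\ip{V_{\Psi,\Psi}k}\eta.
\]
Since $P_1=1$ and $K''=K$, Lemma~\ref{lem:crossing} shows that the condition for $n=1$ is equivalent to crossing symmetry. If it holds, all $Q_n(k,\eta)$ are selfadjoint by \eqref{eq:SV}. The remaining conditions then say $[P_n,Q_n(k,\eta)]=0$. For $n=2$,
\[
[P_2,Q_2(k,\eta)]=\ell(k)^*(T_2T_1T_2-T_1T_2T_1)\,r(\eta),
\]
so they imply that $T$ is braided.

Conversely, a braided $T$ satisfies $T_{j+1}T_1\cdots T_n=T_1\cdots T_nT_j$ for $j<n$. Hence $Q_n(k,\eta)$ commutes with $T_1,\ldots,T_{n-1}$, and therefore with $P_n$.
\end{proof}

\subsection{Modular invariance of the one-particle space}

\begin{theorem}\label{thm:modular}
Let $T$ be a twist, $H\subset\Hil$ a standard subspace, and $\M=\CL_T(H)$. The following are equivalent.
\begin{enumerate}
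\item $\Om$ separates $\M$, and $\Delta^{it}\Hil=\Hil$ for all $t\in\Rl$.
\item $T$ is braided, and crossing symmetric w.r.t.\ a standard subspace $K\supset H$ with $\CL_T(K)=\M$.
\end{enumerate}
In this case $K$ is unique, namely $K=H_\M\cap\Hil$. Moreover, $T$ is compatible with $K$, and
\begin{equation}\label{eq:modulardata}
\begin{aligned}
\Delta^{it}[\xi_1\ot\ldots\ot\xi_n]&=[\Delta_K^{it}\xi_1\ot\ldots\ot\Delta_K^{it}\xi_n],\\
J[\xi_1\ot\ldots\ot\xi_n]&=[J_K\xi_n\ot\ldots\ot J_K\xi_1].
\end{aligned}
\end{equation}
\end{theorem}
\begin{proof}
b)$\Rightarrow$a). By Lemmas~\ref{lem:local} and \ref{lem:ybe}, every $\eta\in K'$ satisfies \eqref{eq:criterion} on $\CP(K)$ with $\zeta=\eta$. So $\Om$ is separating by Lemma~\ref{lem:criterion}, and $K'\subset H_\M'$. For the projection $E$ onto $\Hil$ this implies
\[
EH_\M\subset K''=K\subset H_\M.
\]
Consequently $K=H_\M\cap\Hil$ and $ES\subset SE$. As $E$ is selfadjoint, it commutes with $\Delta$.

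\smallskip

a)$\Rightarrow$b). Put $K:=H_\M\cap\Hil$. This is a standard subspace of $\Hil$ which contains $H$ and is invariant under $\Delta^{it}$. Hence $K+iK$ is a core for $\Delta^{1/2}|_\Hil$. It is also complete in the graph norm, because $S_K\subset S$ is closed. Therefore
\[
\Delta_K=\Delta|_\Hil,\qquad J_K=J|_\Hil,\qquad K'=JK\subset H_\M'.
\]
We abbreviate $\xi_t:=\Delta_K^{it}\xi$.

{\em Step 1: $T$ is compatible with $K$.} For $\eta\in K'\subset H_\M'$ and $x,z\in\M$ we have $\ip{x\Om}{z\eta}_T=\ip{x\eta}{z\Om}_T$. By Lemma~\ref{lem:weyl}~a) we may replace $z$ by $\phi(\psi)$ with $\psi\in H$. Since $\ip\psi\eta$ is then real, we get
\begin{align}\label{eq:twoparticle}
\big\langle x\Om,[\psi\ot\eta]+\ip\eta\psi\Om\big\rangle_T=\ip{x\eta}\psi_T.
\end{align}
Both sides are complex linear and continuous in $\psi$, so \eqref{eq:twoparticle} holds for all $\psi\in\Hil$. Replace $x$ by $\Delta^{-it}x\Delta^{it}$ and compare with \eqref{eq:twoparticle} for $\psi_t,\eta_t$. This yields
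\[
\Delta^{it}[\psi\ot\eta]=[\psi_t\ot\eta_t].
\]
As $\Delta^{it}$ is unitary, $\Delta_K^{it}\ot\Delta_K^{it}$ preserves the form of $P_2=1+T$, and thus commutes with $T$.

{\em Step 2: $T$ is braided and crossing symmetric w.r.t.\ $K$.} Let $L$ consist of those $k\in K$ for which $P_nQ_n(k,\eta)$ is selfadjoint for all $n$ and all $\eta\in K'$. This is a closed real subspace, and it contains $H$ by Lemma~\ref{lem:local}. By Step~1, conjugation with $(\Delta_K^{it})^{\ot n}$ turns $P_nQ_n(k,\eta)$ into $P_nQ_n(k_t,\eta_t)$, so $L$ is invariant under $\Delta_K^{it}$. Now \eqref{eq:tak} gives $L=K$, and Lemma~\ref{lem:ybe} applies.

{\em Step 3: The modular group.} Let $\N:=\CL_T(K)\supset\M$. By the first part of the proof, applied to the pair $(T,K)$, the algebra $\N$ satisfies a), and $H_\N\cap\Hil=K$. In particular $\N'\Om$ is dense. By Step~1, the right side of the first line of \eqref{eq:modulardata} defines unitaries $\Gamma_t$, with $\Gamma_t\phi(\xi)=\phi(\xi_t)\Gamma_t$ on $\D$.

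Suppose $\Delta^{it}p\Om=\Gamma_tp\Om$ for some $p\in\CP(H)$. Let $h\in H$ and $y\in\N'$. Then $\Delta^{-it}y\Delta^{it}\in\M'$ commutes with $\phi(h)$, and $y$ commutes with $\phi(h_t)$. Hence
\begin{align*}
\ip{y\Om}{\Delta^{it}\phi(h)p\Om}_T&=\ip{\Delta^{-it}y\Delta^{it}h}{p\Om}_T=\ip{yh_t}{\Gamma_tp\Om}_T\\
&=\ip{y\Om}{\phi(h_t)\Gamma_tp\Om}_T=\ip{y\Om}{\Gamma_t\phi(h)p\Om}_T.
\end{align*}
Induction on the degree of $p$ shows $\Delta^{it}=\Gamma_t$.

The same argument with $K$ in place of $H$ shows that the $\Gamma_t$ are also the modular unitaries of $\N$. So $\M\subset\N$ is invariant under the modular group of $\N$ and has $\Om$ as a cyclic vector. By Takesaki's theorem \cite{Takesaki}, such a subalgebra equals $\N$. This proves b).

{\em Step 4: The modular conjugation.} The dense subspace $\CP_n(K)\Om$ of $\CF_{\leq n}$ is invariant under $\Delta^{it}$ and, by \eqref{eq:Sp}, under $S$. It is thus a core for $\Delta^{1/2}|_{\CF_{\leq n}}$, and it follows that $J\CF_{\leq n}\subset\CF_{\leq n}$. So $J$, $\Delta$, and $S$ all commute with the particle number projections. Taking top components in \eqref{eq:Sp} gives
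\[
S[\xi_1\ot\ldots\ot\xi_n]=[S_K\xi_n\ot\ldots\ot S_K\xi_1],\qquad\xi_j\in K+iK.
\]
Choose the $\xi_j$ with compact spectral support for $\log\Delta_K$ and apply $\Delta^{1/2}$. This gives the formula for $J$ on a total set.
\end{proof}

The statement that replaces \eqref{eq:CL} in general is the following.

\begin{corollary}\label{cor:corrected}
A twist $T$ is braided and crossing symmetric w.r.t.\ $H$ if and only if $\Om$ separates $\CL_T(H)$ and $\Delta^{it}H=H$ for all $t$. If $T$ is compatible with $H$ or $\Delta_H$ is bounded, the last condition can be weakened to $\Delta^{it}\Hil=\Hil$.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:modular} with $K=H$. Conversely, either invariance condition implies a) of that theorem. If $\Delta^{it}H=H$, then $H=K$ by \eqref{eq:tak}. In the other cases use Lemma~\ref{lem:hull}.
\end{proof}

\section{Dispersive pairs and applications to quantum field theory}\label{sec:dispersive}

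\subsection{The Yang-Baxter equation and crossing symmetry from standardness}

In a quantum field theory, a particle can be translated to infinity without leaving a wedge and without changing its interaction with other particles. The next definition isolates this feature.

\begin{definition}
A pair $(T,H)$ of a twist and a standard subspace is {\em dispersive} if $0$ lies in the weak operator closure of the set of isometries $u\in\CB(\Hil)$ with
\begin{align}\label{eq:dispersive}
uH\subset H,\qquad T(u\ot1)=(1\ot u)T,\qquad T(1\ot u)=(u\ot1)T.
\end{align}
\end{definition}

Weak limits of products of fields were used in \cite{LS} and \cite[Sect.~4.1]{CL} to study relative commutants. Here they serve to pick out single terms from the expansion of such a product.

For a dispersive pair we fix a net of pairs $(u,u')$ of isometries satisfying \eqref{eq:dispersive} such that $u$, $u'$, and $u^*u'$ tend weakly to $0$. Such a net exists, as one sees by letting first $u'$ and then $u$ tend to $0$. We suppress the index of the net.

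On $\FF$ we have $a(\xi)=\sum_{m\geq1}a_m(\xi)$, where $a_m(\xi):=\ell(\xi)^*T_1\cdots T_{m-1}$ on $\Hil^{\ot n}$ for $n\geq m$, and $a_m(\xi):=0$ for $n<m$. Consider a product $w$ of operators $\ell(v\xi)$ and $a_m(v\xi)$, each with a fixed vector $\xi$ and a {\em label} $v\in\{1,u,u'\}$, applied to a fixed $\Psi\in\Hil^{\ot n}$. Reading $w$ from right to left, we label the tensor factors as follows. The factors of $\Psi$ have label $1$. The operator $\ell(v\xi)$ adds a factor with label $v$ on the left, and $a_m(v\xi)$ deletes the $m$-th factor.

\begin{lemma}\label{lem:selection}
Suppose that each annihilator in $w$ deletes a factor carrying its own label, and that all remaining factors have label $1$. Then $w\Psi$ equals the vector obtained by replacing $u$ and $u'$ by $1$. In all other cases, $w\Psi\to0$ weakly.
\end{lemma}
\begin{proof}
If some $a_m$ meets fewer than $m$ factors, then $w\Psi=0$. Otherwise we use $T(b\ot b')=(b'\ot b)T$ for labels $b,b'$, which gives
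\begin{align*}
\ell(v\xi)(b_1\ot\ldots\ot b_n)&=(v\ot b_1\ot\ldots\ot b_n)\,\ell(\xi),\\
a_m(v\xi)(b_1\ot\ldots\ot b_n)&=(b_1\ot\ldots\ot b_{m-1}\ot b_{m+1}\ot\ldots\ot b_n)\,a_m(b_m^*v\xi).
\end{align*}
Thus $w\Psi=(b_1\ot\ldots\ot b_N)w'\Psi$, where the $b_j$ are the remaining labels and $w'$ is a product of operators $\ell(\xi)$ and $a_m(b^*v\xi)$.

If the labels $b$ and $v$ agree, then $b^*v=1$. If they differ, then $b^*v\xi\to0$ weakly, so $a_m(b^*v\xi)\to0$ strongly. All factors are uniformly bounded on the relevant tensor powers, so a single mismatch implies $\|w'\Psi\|\to0$. If there is no mismatch, $w'\Psi$ is constant, and $b_1\ot\ldots\ot b_N\to0$ weakly unless all the labels are $1$.
\end{proof}

The map $[\,\cdot\,]$ is bounded on each $\Hil^{\ot n}$, so these weak limits also hold in $\CF_T(\Hil)$.

\begin{theorem}\label{thm:dispersive}
Let $(T,H)$ be dispersive. Then $\Om$ separates $\CL_T(H)$ if and only if $T$ is braided and the hull $\widehat H$ is separating.

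In this case $T$ is compatible with and crossing symmetric w.r.t.\ $\widehat H$, we have $\CL_T(H)=\CL_T(\widehat H)$, and the modular data are given by \eqref{eq:modulardata} with $K=\widehat H$. In particular, \eqref{eq:CL} holds for all compatible dispersive pairs.
\end{theorem}
\begin{proof}
If $T$ is braided and $\widehat H$ is separating, Theorem~\ref{thm:modular} shows that $\Om$ separates $\CL_T(\widehat H)$, and hence the subalgebra $\CL_T(H)$.

Conversely, let $\Om$ separate $\M=\CL_T(H)$. Let $K$ be the set of all $k\in\Hil$ for which the closure of $\phi(k)$ is affiliated with $\M$. Since $\phi(k)$ is essentially selfadjoint on $\D$, this means that $p=\phi(k)$ satisfies
\begin{align}\label{eq:affiliated}
\ip{p\Psi}{y\Phi}_T=\ip{y^\star\Psi}{p\Phi}_T,\qquad y\in\M',\quad\Psi,\Phi\in\D.
\end{align}
So $K$ is a closed real subspace with $\CL_T(K)=\M$. It is standard because $H\subset K\subset H_\M$. By Lemma~\ref{lem:weyl}~a), \eqref{eq:affiliated} holds for all $p=p^\star\in\CP(K)$.

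For $\psi\in H+iH$ and $v\in\{u,u'\}$ put
\[
X_v(\psi):=a^\star(v\psi)+a(vS_H\psi),\qquad X_v(\psi)^\star=a(v\psi)+a^\star(vS_H\psi).
\]
These operators lie in $\CP(H)$ because $vH\subset H$.

{\em Crossing symmetry.} Let $k\in K$ and $\Psi\in\FF$. By Lemma~\ref{lem:selection}, only one term in the expansion of $X_u(\psi)^\star a^\star(k)X_u(\psi)\Psi$ survives in the weak limit, namely
\[
a_2(\psi)(k\ot\psi\ot\Psi)=a^\star(V_{\psi,\psi}k)\Psi.
\]
Taking adjoints of matrix elements between vectors of $\D$ gives the corresponding statement for $a(k)$. All vectors involved are uniformly bounded, so
\[
X_u(\psi)^\star\phi(k)X_u(\psi)\Psi\longrightarrow\phi(V_{\psi,\psi}k)\Psi\quad\text{weakly},\qquad\Psi\in\D.
\]
The relation \eqref{eq:affiliated} passes to this limit. Thus $V_{\psi,\psi}K\subset K$ for $\psi\in H+iH$, and by continuity for all $\psi\in\Hil$. By Lemma~\ref{lem:crossing}, $T$ is crossing symmetric w.r.t.\ $K$.

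{\em Yang-Baxter equation.} Let $k\in K$, $\psi=\psi_1\ot\psi_2$, and $\chi=\chi_1\ot\chi_2$, with $\psi_j,\chi_j\in H+iH$. Consider
\[
p:=X_{u'}(\chi_2)^\star X_u(\chi_1)^\star\,\phi(k)\,X_{u'}(\psi_1)X_u(\psi_2)\in\CP(K).
\]
Again exactly one term of $p\Om$ survives. The three operators on the right create factors with labels $(1,u',u)$. The next operator deletes the third factor, and the last one deletes the second. Hence, weakly,
\[
p\Om\longrightarrow a_2(\chi_2)a_3(\chi_1)(k\ot\psi)=\ell(\chi)^*T_2T_1T_2(k\ot\psi)=V_{T\psi,\chi}\,k.
\]
The polynomial $p^\star$ has the same form as $p$, with $\psi\leftrightarrow\chi$ and $u\leftrightarrow u'$. So $p^\star\Om\to\ell(\psi)^*T_2T_1T_2(k\ot\chi)$ weakly.

The graph of $S$ is weakly closed, and $S$ extends $S_K$. Using first \eqref{eq:Sp} and then \eqref{eq:SV} for $K$, we obtain
\[
\ell(\psi)^*T_2T_1T_2(k\ot\chi)=SV_{T\psi,\chi}\,k=V_{\chi,T\psi}\,k=\ell(\psi)^*T_1T_2T_1(k\ot\chi).
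\]
As $k,\psi,\chi$ range over total sets, $T$ is braided.

Finally, $H\subset\widehat H\subset K$. So $\widehat H$ is separating and $\CL_T(\widehat H)=\M$, and Theorem~\ref{thm:modular}~b) holds with $\widehat H$. The last statement of the theorem follows from Lemma~\ref{lem:hull}.
\end{proof}

\subsection{Amplifications and scattering twists}

Given any pair $(T,H)$, let $H^\infty:=\ell^2(\Nl,H)\subset\Hil\ot\ell^2(\Nl)$. Let $T^\infty:=T\ot F$, acting on $(\Hil\ot\ell^2(\Nl))^{\ot2}\cong\Hil^{\ot2}\ot\ell^2(\Nl)^{\ot2}$. The Yang-Baxter equation and crossing symmetry express precisely that the separating property survives this amplification.

\begin{corollary}
For every twist $T$ and every standard subspace $H$, the following are equivalent.
\begin{enumerate}
\item $T^\infty$ is a twist, and $\Om$ separates $\CL_{T^\infty}(H^\infty)$.
\item $T$ is braided, and crossing symmetric w.r.t.\ some standard subspace containing $H$.
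\end{enumerate}
\end{corollary}
\begin{proof}
The powers of the shift on $\ell^2(\Nl)$ satisfy \eqref{eq:dispersive} for $(T^\infty,H^\infty)$ and tend weakly to $0$. The operator $T^\infty$ is braided if and only if $T$ is, and it is then a twist. For $\psi=(\psi_j)_j\in\Hil\ot\ell^2(\Nl)$, the operator $V_{\psi,\psi}$ of $T^\infty$ is $\sum_jV_{\psi_j,\psi_j}\ot1$. Hence the hull of $H^\infty$ is $\ell^2(\Nl,\widehat H)$. Now apply Theorem~\ref{thm:dispersive} and Lemma~\ref{lem:hull}.
\end{proof}

The twists of integrable quantum field theory need no amplification.

\begin{example}{\bf (Two-particle scattering operators)}\\
Let $\Hil=L^2(\Rl,d\theta)\ot\mathcal K$ with $\mathcal K$ separable, and let $T$ be any twist of the form
\[
(T\Psi)(\theta_1,\theta_2)=\mathsf S(\theta_1,\theta_2)\Psi(\theta_2,\theta_1),
\]
with a bounded measurable function $\mathsf S:\Rl^2\to\CB(\mathcal K\ot\mathcal K)$. We do not assume that $\mathsf S$ is unitary, solves the Yang-Baxter equation, or depends only on $\theta_2-\theta_1$.

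The lightlike translations $u_x$, given by multiplication with $\exp(ixe^\theta)$, satisfy the two commutation relations in \eqref{eq:dispersive}. They tend weakly to $0$ as $x\to\infty$ by the Riemann-Lebesgue lemma. So Theorem~\ref{thm:dispersive} applies to every standard subspace $H$ with $u_xH\subset H$ for $x\geq0$.

This includes the wedge spaces $L\ot K_0$ of \cite[Example~3.14]{CL}. Here $K_0$ is the closed real span of an orthonormal basis of $\mathcal K$, and $L$ consists of the Hardy functions on the strip $0<\operatorname{Im}\theta<\pi$ with $\overline{h(\theta+i\pi)}=h(\theta)$. For these spaces and boost invariant $\mathsf S$, the twist is compatible. The Yang-Baxter equation and crossing symmetry are therefore consequences of the Reeh-Schlieder property of the wedge algebra, as envisaged in \cite{CL}.
\end{example}

\begin{example}{\bf (The hull is needed)}\\
In the previous example take $\mathcal K=\Cl^2$, let $\sigma\in\CB(\Hil)$ exchange the two components, and put
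\[
T=qF(\sigma\ot\sigma),\quad0<|q|\leq1,\qquad H=L\oplus u_1L.
\]
This is a dispersive pair with a braided twist, and $V_{\psi,\psi}=q\ip\psi{\sigma\psi}\sigma$. Hence $\widehat H=L\oplus L$. Since $u_1$ does not commute with the boosts $\Delta_L^{it}$, we have $u_1L\neq L$, and so $\widehat H\neq H$. Thus $\Om$ separates $\CL_T(H)=\CL_T(L\oplus L)$, although $T$ is neither compatible with $H$ nor crossing symmetric w.r.t.\ $H$.
\end{example}

\end{document}
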